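\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Exponent of the Averaged Localization Length at the Anderson
Transition with Scale-Free Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Anderson model with Gaussian site energies of strength $W$ whose
correlations decay as $r^{-\alpha}$. For $\alpha<1$ we prove that averaged
fractional moments of the Green function in the insulator fall off as
$\exp[-(r/\xi)^{\alpha}]$. The length $\xi$ lies between two constant multiples
of $(W/|E-E_{\rm c}|)^{2/\alpha}$, where $E_{\rm c}$ is the nearest mobility
edge. The extended Harris value $\nu_E=2/\alpha$ is therefore exact for this
length at every mobility edge. No scaling hypothesis is used. For a layered
three-dimensional lattice in a magnetic field we also prove that a mobility edge
exists. The result determines the exponent at fixed energy from the shape of the
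phase boundary and shows why the band center is exceptional.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%% INTRODUCTION %%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Critical exponents of the Anderson metal-insulator transition (MIT) in three
dimensions (3D) are known mainly from simulations. In this Letter we show that
one such exponent can be found exactly when the disorder is scale-free, with
correlations that decay as a sufficiently small power $r^{-\alpha}$.

Weinrib and Halperin \cite{WH} argued that such correlations replace the
exponent $\nu_0$ of a classical transition by
\begin{equation}\label{harris}
\nu=2/\alpha\qquad\text{for}\quad\alpha<\alpha_{\rm c}=2/\nu_0 .
\end{equation}
This extended Harris criterion has been tested numerically for quantum-Hall
systems \cite{QH}. For the 3D MIT, Ndawana, R\"omer and Schreiber \cite{NRS}
found that transfer-matrix data follow Eq.~(\ref{harris}) when the energy is
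varied, with $\alpha_{\rm c}\approx1.2$, but not when the disorder is varied at
the band center. A later calculation on much longer bars \cite{CCS} also found
different exponents for the two ways of crossing the transition, but could not
test Eq.~(\ref{harris}) quantitatively.

Rigorous information is scarcer. The argument of Chayes, Chayes, Fisher and
Spencer \cite{CCFS}, discussed for correlated disorder in Ref.~\cite{Shi}, bounds
$\nu$ only from below. Proofs of localization for long-range Gaussian potentials
address strong disorder or extreme energies \cite{AM,DK}. More is known for
classical percolation. Equation~(\ref{harris}) has been proved for the free field
on certain cable graphs \cite{DPR}. Muirhead and Severo \cite{MS}, following
Ref.~\cite{GRS}, showed that Gaussian excursion sets with $\alpha<1$ have
stretched-exponential connection probabilities, with a rate quadratic in the
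distance to the threshold. Their work is the closest to ours, and we take from it
the picture that long connections are made by rare, smooth shifts of the field.
Their proofs use monotonicity in the field. A quantum Green function has no such
property, and it has resonances.

We define $\nu_E$ and $\nu_W$ by the divergence of the localization length $\xi$
at fixed disorder and at fixed energy. Our $\xi$ is the decay length of averaged
moments of the Green function, the quantities commonly used in rigorous work
\cite{AM,ASFH}. Let $\Delta$ be the distance from $E$ to the nearest delocalized
energy. Our main result is that, for $\alpha<1$,
\begin{equation}\label{main}
c\,(W/\Delta)^{2/\alpha}\le\xi(E,W)\le C\,(W/\Delta)^{2/\alpha},
\end{equation}
with positive constants independent of $E$ and $W$. Hence $\nu_E=2/\alpha$
whenever a mobility edge is approached through an interval of localized
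energies. We know of no earlier proof of this value for any localization length
at an Anderson transition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% MODEL %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We consider the tight-binding Hamiltonian
\begin{equation}\label{ham}
H=T+W\sum_{x\in\mathbb Z^d}v_x\,|x\rangle\langle x| ,\qquad d\ge2,\quad W>0 .
\end{equation}
The nearest-neighbor hopping $T$ has moduli at most one that depend only on the
direction. It may carry the phases of a uniform magnetic field. The field $v$ is
stationary and Gaussian, with zero mean, correlator $g(x)=\langle v_0v_x\rangle$
and power spectrum $S(k)$. For some $0<\alpha<d$ we require
\begin{equation}\label{corr}
|g(x)|\le\frac{C}{(1+|x|)^{\alpha}},\qquad
|g(x+e)-g(x)|\le\frac{C}{(1+|x|)^{\alpha+1}},\qquad
S(k)\ge c\,|k|^{\alpha-d}.
\end{equation}
Here $e$ is a lattice unit vector, $k\in[-\pi,\pi]^d$, and $|\cdot|$ is the
maximum norm. The positive constants $c$, $C$ and $R_0$ may change from line to
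line. Unless stated otherwise, they depend only on $d$, $g$ and the auxiliary
exponents $b,\gamma$ used below.

The correlator $g\propto(1+x^2)^{-\alpha/2}$ of the Fourier-filtering method
\cite{FFM}, which was used in Ref.~\cite{NRS}, satisfies Eq.~(\ref{corr}). To
check the last condition, write
$g\propto\int_0^\infty s^{\alpha/2-1}e^{-s(1+x^2)}ds$ and apply Poisson
summation. All terms are positive, and the range $k^2\le s\le2k^2$ of the
leading term gives the bound.

Let $G=(H-E-i\eta)^{-1}$ and
\begin{equation}\label{F}
F_R(E)=\sup_{\eta\ne0}\ \sup_{|x|\ge R}\big\langle|G(0,x)|^{1/8}\big\rangle .
\end{equation}
We call $E$ localized if $F_R(E)$ decays rapidly, meaning faster than every power
of $R$. The remaining energies form the set $\mathcal M$, which depends on $W$.
Its boundary points are the mobility edges, and
$\Delta={\rm dist}(E,\mathcal M)$.

\medskip\noindent\textbf{Theorem 1.} \emph{The set $\mathcal M$ is compact.}

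\emph{(a) If $\mathcal M\neq\emptyset$, then for all $E$ and all
$R\ge\max(R_0,1/W)$,}
\begin{equation}\label{lower}
F_R(E)\ge R^{-C}\exp[-C(\Delta/W)^2R^\alpha].
\end{equation}

\emph{(b) If $\mathcal M\neq\emptyset$, $\alpha<1$ and $E\notin\mathcal M$, then
for all $R$ beyond a threshold depending on $E$, $W$ and $T$,}
\begin{equation}\label{upper}
F_R(E)\le\exp[-c(\Delta/W)^2R^\alpha].
\end{equation}

\emph{(c) If $\mathcal M=\emptyset$ or $\alpha\ge1$, then
$F_R(E)\le\exp(-R^b)$ for every $E\notin\mathcal M$, every $0<b<1$ and all large
$R$.}

\medskip
Parts (a) and (b) give Eq.~(\ref{main}) for
$\xi^{-\alpha}=\lim_{R\to\infty}(-R^{-\alpha}\ln F_R)$, where the limit may be
read as either the upper or the lower limit. By H\"older's inequality and
Eq.~(\ref{apriori}) below, replacing $1/8$ by another power in $(0,1)$ leaves
$\mathcal M$ unchanged and affects only the constants in Eq.~(\ref{main}).

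%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% METHOD %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The proof uses four standard tools. Let $G_\Lambda$ be the Green function of $H$
restricted to a set $\Lambda$, and let $\Lambda_R=\{x:|x|\le R\}$. Since
$S\ge2\sigma^2$ for some $\sigma>0$, we can write $v=\sigma\omega+u$. The
$\omega_x$ are independent standard Gaussians, and $u$ is an independent
stationary Gaussian field. The first tool is the fractional-moment bound
\cite{AM,ASFH}
\begin{equation}\label{apriori}
\big\langle|G_\Lambda(x,y)|^s\big\rangle_{\omega_x,\omega_y}\le C_sW^{-s},
\qquad0<s<1 .
\end{equation}
The average is over $\omega_x$ and $\omega_y$ only. The bound is uniform in
$\Lambda$, $E$, $\eta$ and all other variables. The second tool is the resolvent
inequality: for $x\in B\subset\Lambda$ and $y\in\Lambda\setminus B$,
\begin{equation}\label{gri}
|G_\Lambda(x,y)|\le\sum_{(w,w')}|G_B(x,w)|\,|G_\Lambda(w',y)| ,
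\end{equation}
where the sum runs over bonds with $w\in B$ and $w'\in\Lambda\setminus B$.

The other two concern a Gaussian vector $X$ with zero mean and invertible
covariance $\Gamma$. For any function $0\le f\le1$ and any shift $h$,
\begin{equation}\label{cm}
\langle f(X+h)\rangle^2\le\langle f(X)\rangle\,e^{h\cdot\Gamma^{-1}h},\qquad
|\langle f(X+h)\rangle-\langle f(X)\rangle|\le(h\cdot\Gamma^{-1}h)^{1/2}.
\end{equation}
These follow from the Cauchy--Schwarz inequality for the ratio of the two
densities and from their total-variation distance. Finally, the Gaussian
isoperimetric inequality \cite{Borell} implies the following. If a closed set
$\mathcal A$ has probability at least $1/2$ and $\rho>0$, then with probability at
least $1-e^{-\rho^2/2}$ we can write
\begin{equation}\label{iso}
X=X_0+h,\qquad X_0\in\mathcal A,\qquad
(a\cdot h)^2\le\rho^2\,{\rm Var}(a\cdot X)\quad\text{for all vectors }a .
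\end{equation}
This inequality was used to decouple increasing events in Ref.~\cite{Mui}.

It is convenient to work in finite cubes, with
\[
t_R=\min\Big\{1,\max_{|y|=R}|G_{\Lambda_R}(0,y)|\Big\},\qquad
\tau_R(E)=\sup_{\eta\ne0}\langle t_R\rangle .
\]
For $|y|=R$ we have
$|G_{\Lambda_R}(0,y)|\le t_R\max\{1,|G_{\Lambda_R}(0,y)|\}$. Cauchy--Schwarz and
Eq.~(\ref{apriori}) then give
\begin{equation}\label{quarter}
\big\langle|G_{\Lambda_R}(0,y)|^{1/4}\big\rangle\le
C(1+W^{-1/4})\langle t_R\rangle^{1/4},
\end{equation}
and the same holds for averages over $\omega$ alone. For $R\ge\max(R_0,1/W)$ we
obtain
\begin{equation}\label{compare}
F_{R+1}\le R^{d}\,\tau_R^{1/8},\qquad\tau_R\le R^{2d}F_R^{1/2}.
\end{equation}
For the first bound, take the power $1/8$ of Eq.~(\ref{gri}) with $B=\Lambda_R$
and $\Lambda=\mathbb Z^d$. Then apply Cauchy--Schwarz, Eq.~(\ref{quarter}) and
Eq.~(\ref{apriori}). For the second, use
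$t_R\le\sum_{|y|=R}|G_{\Lambda_R}(0,y)|^{1/16}$ and the resolvent identity in the
form
$|G_{\Lambda_R}(0,y)|\le|G(0,y)|+\sum_{(w,w')}|G(0,w')||G_{\Lambda_R}(w,y)|$.
Then apply Cauchy--Schwarz and Eq.~(\ref{apriori}).

We first bound the cost of shifting the energy of a whole cube.

\medskip\noindent\textbf{Lemma 1.} \emph{The covariance $\Gamma_R$ of $v$ on
$\Lambda_R$ satisfies ${\bf1}\cdot\Gamma_R^{-1}{\bf1}\le CR^\alpha$, where
${\bf1}$ is the constant vector. Hence}
\begin{equation}\label{shift}
\tau_R(E')^2\le\tau_R(E)\exp[C(E-E')^2R^\alpha/W^2].
\end{equation}

\noindent\emph{Proof.} Let $\phi_x=\chi(x/R)$, where $\chi$ is smooth, compactly
supported and equal to one on $[-1,1]^d$. Summation by parts gives
$|\hat\phi(k)|\le C_NR^d(1+R|k|)^{-N}$ for every $N$. For $a$ supported in
$\Lambda_R$,
\[
(a\cdot{\bf1})^2=(a\cdot\phi)^2\le
C\int|\hat a|^2S\,dk\int\frac{|\hat\phi|^2}{S}\,dk\le
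CR^\alpha\,a\cdot\Gamma_Ra .
\]
Take $a=\Gamma_R^{-1}{\bf1}$. Equation~(\ref{shift}) is then Eq.~(\ref{cm}) with
$h=(E-E'){\bf1}/W$. \hfill$\square$

\medskip
The central step is a converse. If small cubes are insulating throughout an
energy window, then, up to a constant in the exponent, no fluctuation makes a
large cube transmit more cheaply than a shift out of that window.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $0<\gamma\le b<1$ with
$\gamma\le\alpha$. Put $\theta=(1-b)/(d+4)$ and $K_0=200(d+1)$. Let
$R\ge\max(R_0,1/W)$, $1\le\ell\le R^\theta$ and $0<\delta\le R$. If
$\tau_\ell(E')\le R^{-K_0}$ whenever $|E'-E|\le W\delta$, then}
\begin{equation}\label{step}
\tau_R(E)\le2\exp[-\min(c\,\delta^2R^\gamma,\,R^b)].
\end{equation}

\noindent\emph{Proof.} Fix $\eta$ and let
$\rho^2/2=\min(c_1\delta^2R^\gamma,R^b)$, with $c_1\le1$ chosen below. Put
$D=2\ell+3$ and $n=\lfloor R/D\rfloor$, so that $n\ge R/(10\ell)\ge R^b$. Let
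$r_j=jD$ for $0\le j<n$, and $r_n=R$. The $n$ shells
$A_j=\Lambda_{r_j}\setminus\Lambda_{r_{j-1}}$ have thickness at least $D$.

(i) We split $u$ into a typical field and a shift. For each cube
$x+\Lambda_\ell\subset\Lambda_R$, let $f_x(u)$ be the average over $\omega$ of
the quantity $t_\ell$ of that cube. Set
\[
\epsilon=\frac{\sigma}{(d\ell+1)(2\ell+1)^{d/2}},\qquad K_1=48(4d+2).
\]
Let $\mathcal A$ be the set of fields $u$ on $\Lambda_R$ such that
$f_x(u+\kappa{\bf1})\le R^{-K_1}$ for all these $x$ and all
$\kappa\in\epsilon\mathbb Z$ with $|\kappa|\le\delta$. There are at most
$R^{d+2}$ pairs $(x,\kappa)$. For each of them,
$\langle f_x(u+\kappa{\bf1})\rangle\le\tau_\ell(E-W\kappa)\le R^{-K_0}$. By
Markov's inequality, $\mathcal A$ has probability at least
$1-R^{d+2+K_1-K_0}\ge1/2$. Outside an event of probability at most
$e^{-\rho^2/2}$, Eq.~(\ref{iso}) therefore gives $u=u_0+h$ with
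$u_0\in\mathcal A$ and $(a\cdot h)^2\le\rho^2\,{\rm Var}(a\cdot v)$ for all $a$.
Fix such a $u$.

(ii) The shift is small and flat on half of the shells. Suppose that $m$ shells
each contain a site with $|h_x|>\delta$. Choose one such site in each, and let
$a_x={\rm sgn}\,h_x$ on these sites and $a_x=0$ elsewhere. Sites in $A_i$ and
$A_j$ are at least $(|i-j|-1)D$ apart. Using Eq.~(\ref{corr}), $nD\ge R/2$ and
$n\ge R^\gamma$, we find
\[
m^2\delta^2\le C\rho^2m\Big[1+\sum_{k=1}^n(kD)^{-\gamma}\Big]
\le C\rho^2\,m\,nR^{-\gamma}.
\]
Thus $m\le n/4$ if $c_1$ is small enough.

Next suppose that $m'$ shells each contain a bond with
$|h_{x+e}-h_x|>\epsilon$. We repeat the argument with a signed sum of such
differences. By Eq.~(\ref{corr}), their covariances are bounded by
$C(1+r)^{-1-\alpha}$ at distance $r$, which is summable over the shells. Hence
$m'^2\epsilon^2\le C\rho^2m'$, so that
\[
m'\le CR^b\ell^{d+2}\le CR^{-\theta}n\le n/4 .
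\]

At least $n/2$ shells are therefore of neither kind. Call them good. On a cube
$x+\Lambda_\ell$ inside a good shell, $h$ differs from one of the allowed
constants $\kappa$ by at most $(d\ell+1)\epsilon$ at each site. The difference has
Euclidean norm at most $\sigma$ on the cube. Equation~(\ref{cm}), applied to
$X=\sigma\omega$, gives
\begin{equation}\label{good}
f_x(u)\le2f_x(u_0+\kappa{\bf1})^{1/2}\le2R^{-K_1/2}.
\end{equation}

(iii) We now add the shells one at a time. With $q=1/12$, define
\[
Z_j=\sum_{|y|=r_j}|G_{\Lambda_{r_j}}(0,y)|^q,\qquad
Y_j=\sum_{|w|=r_{j-1}+1}\ \sum_{|y|=r_j}|G_{\Lambda_{r_j}}(w,y)|^q .
\]
Equation~(\ref{gri}) gives $Z_j\le Z_{j-1}Y_j$. Let $\langle\cdot\rangle_j$ be the
average over $\omega$ in $A_j$, on which $Z_{j-1}$ does not depend. Both $w$ and
$y$ lie in $A_j$, so Eq.~(\ref{apriori}) yields $\langle Y_j\rangle_j\le R^{4d}$
for every shell.

For a good shell, put $B=\Lambda_{r_{j-1}+\ell+1}$ and apply Eq.~(\ref{gri})
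twice:
\[
|G_{\Lambda_{r_j}}(w,y)|\le\sum_{(x',x)}\sum_{(y',y'')}
|G_B(w,x')|\,|G_{x+\Lambda_\ell}(x,y')|\,|G_{\Lambda_{r_j}}(y'',y)| .
\]
The bonds $(x',x)$ leave $B$, and the bonds $(y',y'')$ leave $x+\Lambda_\ell$. By
the choice of $D$, the cube $x+\Lambda_\ell$ and all six arguments lie in $A_j$,
and $y\notin x+\Lambda_\ell$. Take the power $q$ and use H\"older's inequality
with three equal exponents. Equation~(\ref{apriori}) bounds the outer factors.
Equations~(\ref{quarter}) and (\ref{good}) bound the middle one. There are at most
$CR^{4d-4}$ terms, and $1/W\le R$, so
\[
\langle Y_j\rangle_j\le CR^{4d-4}R^{1/4}\max_xf_x(u)^{1/12}\le R^{4d-K_1/24}.
\]
Both bounds on $\langle Y_j\rangle_j$ are uniform in the potential inside
$\Lambda_{r_{j-1}}$. We may thus average from the outermost shell inward. Since
$\langle Z_0\rangle_\omega\le R$,
\begin{equation}\label{typical}
\langle t_R\rangle_\omega\le\langle Z_n\rangle_\omega\le
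R^{1+4dn-K_1n/48}=R^{1-2n}\le e^{-R^b}.
\end{equation}
The event excluded in (i) adds at most $e^{-\rho^2/2}$ to $\langle t_R\rangle$.
All bounds are uniform in $\eta$. \hfill$\square$

\medskip
Iterating Lemma 2 gives a finite-size criterion of the type known from
Refs.~\cite{ASFH,GK}, now for correlations with arbitrarily small $\alpha$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\gamma=\min(\alpha,1/2)$. There are
integers $p$ and $K$, depending only on $d$ and $\alpha$, with the following
property. If $\tau_\ell(E)\le\ell^{-K}$ for one $\ell\ge\max(R_0,1/W)$, then}
\begin{equation}\label{criterion}
\tau_R(E')\le2\exp(-cR^{\gamma/2})\qquad\text{for all }R\ge\ell^p
\text{ and }|E'-E|\le\tfrac12W\ell^{-\alpha/2}.
\end{equation}

\noindent\emph{Proof.} Take $b=1/2$, $p\ge\max(1/\theta,4\alpha/\gamma)$ and
$K=2p^2K_0+2$. Put $L_k=\ell^{p^k}$, $\delta_0=\ell^{-\alpha/2}$ and
$\delta_{k+1}=\delta_k-L_{k+1}^{-\gamma/4}$. For large $\ell$, every $\delta_k$ is
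at least $\delta_0/2$. We show by induction that
\[
\tau_{L_k}(E')\le L_{k+2}^{-K_0}\qquad\text{for }|E'-E|\le W\delta_k .
\]
The case $k=0$ follows from Eq.~(\ref{shift}). Given case $k$, Lemma 2 applies to
every $R\in[L_{k+1},L_{k+2}]$, with small scale $L_k$ and
$\delta=R^{-\gamma/4}$. It yields the bound in Eq.~(\ref{criterion}) for these $R$
and for $|E'-E|\le W\delta_{k+1}$. At $R=L_{k+1}$ this implies case $k+1$,
provided $\ell$ is large. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} By Eq.~(\ref{compare}) and Lemma 3,
$E$ is localized if and only if the hypothesis of Lemma 3 holds for some $\ell$.
The decay is then uniform near $E$, so $\mathcal M$ is closed. At fixed $\ell$,
dominated convergence gives $\tau_\ell(E)\to0$ as $|E|\to\infty$. A single $\ell$
therefore serves for all large $|E|$. It follows that $\mathcal M$ is compact, and
that $\tau_R$ and $F_R$ decay rapidly, uniformly on every closed set disjoint from
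$\mathcal M$.

(a) Let $E_{\rm c}\in\mathcal M$ be nearest to $E$. The criterion fails at
$E_{\rm c}$ on every scale, so $\tau_R(E_{\rm c})>R^{-K}$.
Equation~(\ref{shift}) gives $\tau_R(E)\ge R^{-2K}\exp[-C(\Delta/W)^2R^\alpha]$.
Now use Eq.~(\ref{compare}).

(b) Apply Lemma 2 with $\gamma=\alpha$, $b=(1+\alpha)/2$, $\delta=\Delta/2W$ and
$\ell=\lfloor R^\theta\rfloor$. Its hypothesis holds for large $R$, by the uniform
decay on $[E-\Delta/2,E+\Delta/2]$. For large $R$ the minimum in
Eq.~(\ref{step}) is its first entry. Now use Eq.~(\ref{compare}).

(c) Argue as in (b). For $\alpha\ge1$ take $\gamma=b$ and
$\delta=\min(1,\Delta/2W)$. For $\mathcal M=\emptyset$ take
$\gamma=\min(\alpha,b)$ and $\delta=R$. Constants and prefactors can be dropped
because $b<1$ is arbitrary. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%% PHASE DIAGRAM %%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
We turn to the phase diagram. Equation~(\ref{apriori}) and Lemma 3 show that
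$\mathcal M$ is empty at large $W$. For the 3D model without a magnetic field,
simulations find a metallic phase at smaller $W$ \cite{NRS,CCS}. We do not prove
this. A recent preprint reports extended states for independent, uniformly
distributed site energies \cite{AC}, which is a different ensemble.

In a magnetic field we can prove that $\mathcal M\ne\emptyset$. The idea that a
Hall conductance forces delocalization is due to Halperin \cite{Hal}. It was made
rigorous for two-dimensional models with independent disorder in
Refs.~\cite{GKS}. Let $T$ have unit hopping and one third of a flux quantum per
plaquette in the $(1,2)$ planes. The lowest of the three planar bands is isolated
and has Chern number $\pm1$ \cite{TKNN}. For $d\ge3$, let the hopping between
planes be weak enough to keep the gap above this band open. Fix $E_0$ in that
gap.

\medskip\noindent\textbf{Theorem 2.} \emph{For this $T$ and all sufficiently small
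$W>0$, the energy $E_0$ is localized and $\mathcal M$ contains an energy below
$E_0$. Mobility edges therefore exist, and for $\alpha<1$ they have
$\nu_E=2/\alpha$.}

\medskip\noindent\emph{Proof.} Constants may now depend on $T$ and $E_0$. Let $P$
project onto the states below $E$. By Eq.~(\ref{apriori}), $E$ is almost surely
not an eigenvalue. Hence $P=\frac12-\frac1{2\pi}\int G\,d\eta$, as a principal
value. For $|\eta|\le4d$ use $|G(x,y)|\le|\eta|^{-7/8}|G(x,y)|^{1/8}$. For
$|\eta|>4d$, expansion in $T$ gives $|G(x,y)|\le2^{1-|x-y|}/|\eta|$. Thus
\begin{equation}\label{proj}
\langle|P(x,y)|\rangle\le C\,(F_{|x-y|}+2^{-|x-y|}).
\end{equation}

Let $\tilde H$ arise from $H$ either by cutting the bonds that leave a cube, or by
replacing $\omega_0$ with an independent copy. Treat
$G-\tilde G=G(\tilde H-H)\tilde G$ in the same way, using the power $1/24$,
H\"older's inequality and Eq.~(\ref{apriori}). This gives
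\begin{equation}\label{local}
\langle|P(x,y)-\tilde P(x,y)|\rangle\le C_WN\,(F_r^{1/3}+2^{-r}),
\end{equation}
where $N$ matrix elements were changed, all at distance at least $r$ from $x$.
Matrix elements of projections are bounded by one, so Eqs.~(\ref{proj}) and
(\ref{local}) control all higher moments as well.

With $x\wedge y=x_1y_2-x_2y_1$, define
\[
\mu(x)=\sum_{y,w}P(x,y)P(y,w)P(w,x)\,(x\wedge y+y\wedge w+w\wedge x).
\]
This is gauge invariant and covariant under translations. Up to sign,
$2\pi i\langle\mu(0)\rangle$ is the Hall conductance per layer in units of
$e^2/h$. At $W=0$ and $E=E_0$ it equals the Chern number $\pm1$ \cite{BES}.

Suppose that $I=(-\infty,E_0]$ does not meet $\mathcal M$. We show that
$\langle\mu(0)\rangle=0$ on $I$. The following estimates are all uniform on $I$.
Resample $\omega_0$. By Eq.~(\ref{local}) and hermiticity, the moments of
$P(x,y)-\tilde P(x,y)$ decay rapidly in $|x|+|y|$. Together with
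Eq.~(\ref{proj}), this makes the triple sum $\sum_x[\mu(x)-\tilde\mu(x)]$
absolutely convergent in mean square, separately for each wedge term. In the term
with $x\wedge y$, summation over $w$ leaves
\[
\sum_{x,y}\big(|P(x,y)|^2-|\tilde P(x,y)|^2\big)\,x\wedge y=0
\]
by antisymmetry. The other two terms vanish by cyclic symmetry. Since $\tilde\mu$
is independent of $\omega_0$, translation invariance gives
\begin{equation}\label{sumrule}
\sum_y\langle\omega_y\,\mu(0)\rangle=
\sum_x\langle\omega_0[\mu(x)-\tilde\mu(x)]\rangle=0 .
\end{equation}

Now let $\mu_L$ be $\mu(0)$ with $y,w$ restricted to $\Lambda_L$ and with $P$
computed in $\Lambda_{2L}$. By Eqs.~(\ref{proj}) and (\ref{local}),
$\mu_L\to\mu(0)$ rapidly in mean square. A change of $E$ in $\mu_L$ is a uniform
shift of finitely many $\omega_y$, so
\[
\partial_E\langle\mu_L\rangle=-\frac1{\sigma W}\sum_{y\in\Lambda_{2L}}
\langle\omega_y\,\mu_L\rangle .
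\]
By Eq.~(\ref{sumrule}), this tends to zero uniformly on $I$. Hence
$\langle\mu(0)\rangle$ is constant on $I$. The constant is zero by dominated
convergence, because $P\to0$ strongly as $E\to-\infty$.

It remains to show that, for small $W$, the energy $E_0$ is localized and has
$\langle\mu(0)\rangle\ne0$. Let $2a_0$ be the distance from $E_0$ to the spectrum
of $T$. Define $H'$ by setting to zero every site energy with $|Wv_y|>a_0$. Its
spectrum is at distance at least $a_0$ from $E_0$. The Combes--Thomas estimate
\cite{CT} then gives $|G'(x,y)|\le Ce^{-c|x-y|}$, uniformly in $\eta$. From
$G=G'-G'(H-H')G$, Cauchy--Schwarz, Eq.~(\ref{apriori}) and the Gaussian tail of
$v_y$, we obtain
\begin{equation}\label{weak}
F_R(E_0)\le C\,(e^{-cR}+e^{-c/W^2}).
\end{equation}
By Eq.~(\ref{compare}), Lemma 3 applies with $\ell=\lceil1/W\rceil$, so $E_0$ is
localized. Use Eq.~(\ref{weak}) for $R\le\ell^p$, and Eqs.~(\ref{criterion}) and
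(\ref{compare}) beyond. This shows that $F_R(E_0)$ decays rapidly, uniformly in
small $W$. As $W\to0$, $H\to T$ in the strong resolvent sense, so $P$ converges
strongly to the clean projection. By Eq.~(\ref{proj}) and dominated convergence,
$2\pi i\langle\mu(0)\rangle\to\pm1$. Thus $I$ meets $\mathcal M$ for all small
$W$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%% CRITICAL EXPONENTS %%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
We now return to general $T$ and compare the two exponents. The constants in
Eq.~(\ref{main}) do not depend on $W$. Suppose that $\alpha<1$ and that, at fixed
$E$, the distance $\Delta$ vanishes as $|W-W_{\rm c}|^\beta$ with $W_{\rm c}>0$.
Then
\begin{equation}\label{nuW}
\nu_W=\beta\,\nu_E=2\beta/\alpha .
\end{equation}
The first equality was proposed as an approximation in Ref.~\cite{NRS}. Wherever
the phase boundary has a finite, nonzero slope, $\beta=1$ and the two exponents
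coincide.

The band center is different because, according to the simulations, it lies at
the top of the metallic region. Above $W_{\rm c}(0)$ there is then no delocalized
energy for a smooth fluctuation to reach. By Theorem 1(c), the tail
$\exp[-(R/\xi)^\alpha]$ is absent, and with it the mechanism behind
Eq.~(\ref{main}). Indeed, for $\alpha<1$ the system has a delocalized energy if
and only if this tail is present at any one localized energy.

For $1\le\alpha<d$ we obtain an inequality. Suppose that
$F_R(E)\le Ae^{-R/\lambda(E)}$ for all $R$, with $A$ independent of $E$. Taking
$R\approx\Delta^{-2/\alpha}$ in Eq.~(\ref{lower}) shows that, at fixed $W$,
$\lambda$ diverges at least as fast as $\Delta^{-2/\alpha}/|\ln\Delta|$.

Lemma 1 also constrains finite-size scaling for every $\alpha<d$, by the argument
of Ref.~\cite{CCFS}. For any observable $0\le f\le1$ of $H-E$ in $\Lambda_R$,
Eq.~(\ref{cm}) gives
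\begin{equation}\label{fss}
|\langle f\rangle_E-\langle f\rangle_{E'}|\le C\,|E-E'|\,R^{\alpha/2}/W .
\end{equation}
Assume, for this paragraph only, that $\langle f\rangle$ approaches a strictly
monotonic function of $[W-W_{\rm c}(E)]R^{1/\nu}$, and that
$|W_{\rm c}(E)-W_{\rm c}(E')|\propto|E-E'|^{1/\beta}$ near $E'$. Choose
$W=W_{\rm c}(E')$ and $E-E'=R^{-\beta/\nu}$. The left side of Eq.~(\ref{fss})
then stays away from zero, which forces $\nu\ge2\beta/\alpha$. At a parabolic
maximum this reads $\nu\ge1/\alpha$. If bars and cubes share one exponent, the
band-center value $\nu_W\approx1.5$ of Ref.~\cite{NRS} can thus persist below
$\alpha\approx2/3$ only if the maximum is flatter than a parabola. On the same
assumptions, the values $1.2$ to $1.6$ found in Ref.~\cite{CCS} on the sloping
boundary at $\alpha=0.9$ cannot be asymptotic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% SUMMARY %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
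In summary, for $\alpha<1$ the averaged localization length is of order
$(W/\Delta)^{2/\alpha}$ at every localized energy of a system with a mobility
edge. Its exponent is exactly the extended Harris value $2/\alpha$. For
quantum-Hall lattices in two and three dimensions, the existence of the edge is
proved as well. The average is carried by rare samples, as Eq.~(\ref{typical})
shows, so $\xi$ need not coincide with the typical length measured by transfer
matrices. We have not proved Eq.~(\ref{harris}) for that length, nor as an
equality for $1\le\alpha<\alpha_{\rm c}$. These cases and the amplitude in
Eq.~(\ref{main}) remain open.

\end{document}
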